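\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\m}{\mathcal{M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Exact shadow observables and optimal bounds for the linear-quadratic GUP modified Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear-quadratic generalized uncertainty principle (LQG) replaces the bare mass $M$ of a Kerr black hole by an ADM mass $\m$ that depends on a parameter $\alpha$. Existing EHT bounds on $\alpha$ come from numerically computed shadows. In this article, we solve the constraint problem exactly for every spin $a$ and inclination $\theta_o$. We expand the shadow area and all projected diameters in $a^2\sin^2\theta_o$ and $a^2\cos^2\theta_o$, obtain each coefficient as a finite sum, and prove that all nonconstant coefficients are negative. The series converge up to and including extremal spin, and their truncations give rigorous two-sided bounds. We then confront the model with data. If the measured mass is taken to be $M$, we obtain the exact allowed region of $(a,\alpha)$. The published upper bounds turn out to be its zero-spin edge, and the $1\sigma$ exclusion limit for $SgrA^*$ is $2.302M$ rather than $2.039M$. If the measured mass is $\m$, as orbital dynamics requires, the only constraint is $\alpha\le 4(2\sqrt2+1)\m/7$, and no measurement of the metric can improve it. For GRO J1655$-$40 it gives the dimensionless bound $\alpha_0<1.4\times10^{39}$, more than five orders of magnitude below the published EHT bound.
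\end{abstract}
\maketitle

\section{Introduction}

Many approaches to quantum gravity limit the precision with which a position can be measured, and some also limit the momentum of a particle. A generalized uncertainty principle (GUP) models these limits by adding momentum-dependent terms to the Heisenberg relation \cite{review}. The linear-quadratic GUP (LQG) accommodates both \cite{adv}. One way of carrying a GUP over to a black hole (BH) is to keep the form of the metric and modify its ADM mass \cite{cmn}. For the Kerr metric and the LQG, this produces the LQG modified Kerr BH (LQKBH) \cite{jha}.

The EHT images of $M87^*$ and $SgrA^*$ \cite{m87,sgra} have prompted many tests of such metrics. Shadow bounds on the quadratic GUP are given in \cite{neves,jusufi,vagnozzi}. For the LQKBH, Jha \cite{jha} computed the angular diameter, the axial ratio and the deviation from the Schwarzschild radius at inclinations $17^\circ$ and $90^\circ$, and reported $\alpha_0\lesssim8\times10^{44}$. The interpretation of these tests has been questioned \cite{ong}. In particular, Lobos \cite{lobos} has pointed out that a parameter which only shifts the mass is absorbed into the mass that is observed.

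All such tests need the Kerr shadow observables as functions of spin and inclination. The shadow edge has long been known in parametric form \cite{bardeen}, but its area has not been available explicitly. Cunha, Herdeiro and Radu \cite{chr} evaluated it for an observer on the axis and for an extremal BH seen edge-on, and gave a numerical fit, good to $0.8\%$ in radius, for the other cases. Gralla and Lupsasca \cite{gl} described the edge by its projected position. They found this function analytically for an equatorial observer, identified the extremal edge as the convex hull of a Cartesian oval, and noted that the general case leads to a sextic equation. Expansions to finite order in spin appear in \cite{bozza,gl,pert}, and bounds on the shadow size were examined in \cite{fl}.

Our central aim is to obtain the observables to all orders, with control of the sign of every term. The main result is Eq.~(\ref{F}), with the coefficients (\ref{c}) and the error bound (\ref{bracket}). We have not found these in the literature. They allow the constraints on the LQKBH to be derived without numerical integration.

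The article is arranged as follows. Sec.~II introduces the LQKBH and the range of its ADM mass. In Sec.~III, we derive the series for the shadow and prove their positivity and convergence. Sec.~IV turns them into bounds on the spin and the GUP parameter. Sec.~V summarizes the findings and their limitations.

\section{LQG modified Kerr BH}

The LQG reads
\be
\Delta x\,\Delta p\ge\frac\hbar2\left[1-\alpha_0\frac{\Delta p}{M_{pl}c}+\alpha_0^2\frac{\Delta p^2}{M_{pl}^2c^2}\right],\qquad \alpha_0\ge0 .
\ee
We set $G=c=1$ and $\alpha=\alpha_0M_{pl}$. A BH of bare mass $M>0$ is assigned the ADM mass \cite{jha}
\be
\m=M-\frac\alpha4+\frac{\alpha^2}{8M}=\frac M8\left[7+\left(\frac\alpha M-1\right)^2\right]\label{mass}
\ee
and the metric
\be
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2 ,\label{metric}
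\ee
where $\Delta=r^2-2\m r+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Horizons exist when $\chi=a/\m\in[0,1]$.

As for the quadratic GUP \cite{cmn}, the ADM mass has a minimum. Since $M+\alpha^2/8M\ge\alpha/\sqrt2$, every LQKBH satisfies
\be
\alpha\le\kappa\m,\qquad \kappa=\frac{4(2\sqrt2+1)}{7}\approx2.188 .\label{floor}
\ee
Conversely, for any $\m>0$ and any $\alpha\in[0,\kappa\m]$, Eq.~(\ref{mass}) has the positive solution
\be
M=\frac12\left[\m+\frac\alpha4+\sqrt{\left(\m+\frac\alpha4\right)^2-\frac{\alpha^2}2}\,\right].\label{inverse}
\ee
We will use these two facts in Sec.~IV\,C.

\section{Black hole shadow}

In this section, lengths are measured in units of $\m$, so that $a=\chi$. We write
\be
\sigma=a\sin\theta_o,\qquad \beta=a^2\cos^2\theta_o .
\ee
The shadow is the region enclosed by Bardeen's curve \cite{bardeen}. The cases $\sigma=0$ and $a=1$ are understood as limits, the latter at fixed inclination.

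\subsection{Projected position of the shadow edge}

A photon with impact parameters $\zeta$ and $\eta$ has the radial potential $\mathcal R=(r^2+a^2-a\zeta)^2-\Delta[\eta+(\zeta-a)^2]$. It reaches a distant observer at the celestial coordinates
\be
X=-\zeta\csc\theta_o,\qquad Y=\pm\sqrt{\eta+a^2\cos^2\theta_o-\zeta^2\cot^2\theta_o}.
\ee
With $x=X+\sigma$, the potential becomes $\mathcal R=(r^2+\beta+\sigma x)^2-\Delta(x^2+Y^2)$. The shadow edge is given by $\mathcal R=\mathcal R'=0$ outside the event horizon, that is,
\be
r^2+\beta+\sigma x=\frac{2r\Delta}{r-1},\qquad x^2+Y^2=\frac{4r^2\Delta}{(r-1)^2}.\label{edge}
\ee
Let us define
\be
P=r(r^2-\beta),\quad N=r^3-3r^2+\beta r+\beta,\quad W=3r^4-6\beta r^2-\beta^2,
\ee
and
\be
\tau=\frac{N}{2\sqrt P},\qquad g=\frac{3r^2-\beta}{\sqrt P}.\label{taug}
\ee
Differentiation at fixed $\beta$ gives
\be
\frac{d\tau}{dr}=\frac{(r-1)W}{4P^{3/2}},\qquad \frac{dg}{dr}=\frac{W}{2P^{3/2}}.\label{der}
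\ee
For $0\le\beta<1$, the polynomial $W$ changes sign at most once on $r>1$ and is positive at large $r$. Thus $\tau$ starts from $\tau(1)=-\sqrt{1-\beta}$, possibly decreases for a while, and then increases to infinity. Each point of
\be
\Omega=\{(\tau,\beta):\ \beta\ge0,\ \tau^2+\beta<1\}
\ee
therefore determines exactly one radius $r>1$, and $W>0$ there. By the implicit function theorem, $r$ and $g$ are real-analytic functions of $(\tau,\beta)$ on $\Omega$. Equation~(\ref{der}) gives $g_\tau=2/(r-1)$.

Now take $a<1$ and $\sigma>0$. Equations~(\ref{edge}) are equivalent to
\be
\sigma(r-1)x=N+2\sigma^2r,\qquad \sigma^2(r-1)^2Y^2=4\sigma^2P-N^2 .
\ee
Hence $Y$ is real exactly when $\tau=\sigma\cos\varphi$ for some angle $\varphi$. The corresponding radius lies outside the horizon. Indeed, the second of Eqs.~(\ref{edge}) gives $\Delta\ge0$, and $\Delta=0$ would force $x=0$ and then $r^2+\beta=0$. The edge is therefore
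\be
(X-\sigma,\,Y)=\frac{2}{r-1}\left(\sqrt P\cos\varphi+\sigma,\ \sqrt P\sin\varphi\right).\label{curve}
\ee
Since $2P+N=(r-1)(3r^2-\beta)$, the component of (\ref{curve}) along $(\cos\varphi,\sin\varphi)$ is $g$. Its component along $(-\sin\varphi,\cos\varphi)$ is $-2\sigma\sin\varphi/(r-1)=g_\varphi$. Moreover, the identity $(r-1)^2W+N^2=4P[(r-1)^3+1-\beta]$ gives
\be
g+g_{\varphi\varphi}=g-\tau g_\tau+(\sigma^2-\tau^2)g_{\tau\tau}=\frac{8P^{3/2}\left[(r-1)^3+1-a^2\right]}{(r-1)^3W}>0 .
\ee
This is the curvature radius of the edge, which was studied in \cite{wlm}. The shadow is thus convex, and $g(\sigma\cos\varphi,\beta)$ is its projected position, or support function, about the point $(X,Y)=(\sigma,0)$. The area and the projected diameters follow from the standard formulas
\be
A=\frac12\int_0^{2\pi}(g^2-g_\varphi^2)\,d\varphi,\qquad d(\varphi)=g(\sigma\cos\varphi,\beta)+g(-\sigma\cos\varphi,\beta).\label{Ad}
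\ee

\subsection{Solution to all orders in the spin}

We will use two classical theorems \cite{fs}. The Lagrange inversion theorem states that the solution of $U=\lambda\Phi(U)$ obeys
\be
H(U)=H(0)+\sum_{n\ge1}\frac{\lambda^n}{n!}\,\partial_U^{\,n-1}\left[H'(U)\Phi(U)^n\right]_{U=0}\label{lag}
\ee
for small $\lambda$, when $H$ and $\Phi$ are analytic at $0$. Pringsheim's theorem states that a power series with nonnegative coefficients and finite radius of convergence is singular at the positive real point of its circle of convergence.

To eliminate $r$, put $e=\beta/r^2$. Equation~(\ref{taug}) then reads
\be
g=\frac{r^{1/2}(3-e)}{\sqrt{1-e}},\qquad g+2\tau=\frac{r(r^2+\beta)}{\sqrt P}=\frac{r^{3/2}(1+e)}{\sqrt{1-e}} .\label{h}
\ee
The following two combinations depend on $e$ alone:
\be
\epsilon\equiv\frac{\beta}{g^4}=\frac{e(1-e)^2}{(3-e)^4},\qquad \Lambda\equiv\frac{g+2\tau}{g^3}=\frac{1-e^2}{(3-e)^3}.
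\ee
Their derivatives share a factor:
\be
\frac{d\epsilon}{de}=\frac{(1-e)(3-6e-e^2)}{(3-e)^5},\qquad \frac{d\Lambda}{de}=\frac{3-6e-e^2}{(3-e)^4},\qquad \frac{d\Lambda}{d\epsilon}=1+\frac2{1-e}.
\ee
Furthermore, $e=\epsilon\,Q(e)^2$, where
\be
Q(e)=\frac{(3-e)^2}{1-e}=9+3e+4e^2+4e^3+\cdots
\ee
has only positive coefficients. We apply (\ref{lag}) to $H=2/(1-e)$ and integrate in $\epsilon$. This yields $\Lambda=\frac1{27}+\sum_{k\ge1}3^{4k-3}\nu_k\epsilon^k$, with
\be
\nu_1=1,\qquad \nu_k=\frac{2\cdot3^{3-4k}}{k(k-1)}\,[e^{k-2}]\,\frac{Q(e)^{2k-2}}{(1-e)^2}>0\quad(k\ge2).\label{nu}
\ee
Here $[e^n]$ extracts the coefficient of $e^n$. For example, $\nu_2=1/3$ and $\nu_3=10/27$.

Next, we introduce
\be
U=1-\frac{g^2}{27},\qquad \xi=-\frac{2\tau}{3\sqrt3},\qquad y=\frac\beta9 .
\ee
All three vanish for a Schwarzschild BH. Dividing $g+2\tau=g^3\Lambda$ by $g$, we find that near this point
\be
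U=\frac{\xi}{(1-U)^{1/2}}+\sum_{k\ge1}\frac{\nu_k\,y^k}{(1-U)^{2k-1}} .\label{fix}
\ee
Every Taylor coefficient on the right-hand side is nonnegative. This is the origin of all the signs found below.

Let $B_{km}=[y^k]\left(\sum_{l\ge1}\nu_ly^l\right)^m$. These numbers are nonnegative, $B_{kk}=1$, and $B_{k0}=0$ for $k\ge1$. If $\Phi$ is the right-hand side of (\ref{fix}), the coefficient of $\xi^jy^k$ in $\Phi^{j+m}$ is $\binom{j+m}{j}B_{km}(1-U)^{-j/2-2k+m}$. Applying (\ref{lag}) to $H=1-(1-U)^p$ therefore gives
\begin{gather}
1-\left(\frac{g^2}{27}\right)^p=\sum_{j+k\ge1}w^{(p)}_{jk}\,\xi^jy^k,\label{series}\\
w^{(p)}_{jk}=p\sum_{m=0}^k\frac{B_{km}}{j!\,m!}\left(\frac j2+2k-m+1-p\right)_{j+m-1}.\label{w}
\end{gather}
Here $(z)_n=z(z+1)\cdots(z+n-1)$, and terms with $B_{km}=0$ are omitted. For $0<p\le1$, every $w^{(p)}_{jk}$ is strictly positive. We need only
\be
u_{jk}=w^{(1)}_{jk},\qquad v_{jk}=w^{(1/2)}_{jk},
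\ee
which are the coefficients of $U$ and of $V=1-g/3\sqrt3$.

It remains to prove convergence. Fix $(\tau,\beta)\in\Omega$ with $\tau\le0$, and evaluate the left-hand side of (\ref{series}) at $(\lambda\tau,\lambda\beta)$. This function of $\lambda$ is real-analytic at every point of $[0,1]$, and its Taylor coefficients at $0$ are nonnegative. By Pringsheim's theorem, its radius of convergence exceeds $1$. Hence (\ref{series}) converges absolutely on all of $\Omega$. By analytic continuation along the same rays, its sum equals the left-hand side for either sign of $\tau$.

Since $g>0$, the sum is below $1$ for $\tau\le0$. Monotone convergence then shows that the series also converges on the boundary $\tau^2+\beta=1$. At fixed inclination, it therefore converges uniformly in $\varphi$ and $\chi\in[0,1]$. The shadows tend to a convex extremal shadow with support function $g$, and their areas tend to its area.

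\subsection{Size and shape of the shadow}

Let $\langle\cdot\rangle$ denote an angular average, and define $F=1-A/27\pi$. For $\chi<1$, Eq.~(\ref{Ad}) gives
\be
F=\langle U\rangle+\frac{4\sigma^2}{27}\left\langle \sin^2\!\varphi\;V_\xi^2\right\rangle .
\ee
Odd powers of $\cos\varphi$ average to zero. For even powers, $\langle\cos^{2j}\varphi\rangle=4^{-j}\binom{2j}j$ and $\langle\sin^2\varphi\cos^{2j-2}\varphi\rangle=\langle\cos^{2j}\varphi\rangle/(2j-1)$. We may integrate term by term, and monotone convergence extends the result to $\chi=1$. Restoring $\m$, we have proved our main result.

\medskip\noindent
\emph{For every $0\le\chi\le1$ and every inclination, the shadow area is}
\be
A=27\pi\m^2(1-F),\qquad F=\sum_{j+k\ge1}c_{jk}\,(\chi\sin\theta_o)^{2j}(\chi\cos\theta_o)^{2k},\label{F}
\ee
\emph{where all the coefficients are positive rational numbers, given by}
\be
c_{jk}=\binom{2j}{j}\frac1{27^j\,9^k}\left[u_{2j,k}+\frac1{2j-1}\sum_{i=1}^{2j-1}\sum_{l=0}^k i\,(2j-i)\,v_{il}\,v_{2j-i,\,k-l}\right].\label{c}
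\ee

\noindent
The double sum is absent for $j=0$. The first three orders are
\be
F=\frac{\sigma^2}{18}+\frac\beta9+\frac{\sigma^4}{72}+\frac{8\sigma^2\beta}{243}+\frac{4\beta^2}{243}+\frac{2059\sigma^6}{314928}+\frac{371\sigma^4\beta}{17496}+\frac{46\sigma^2\beta^2}{2187}+\frac{100\beta^3}{19683}+\cdots .\label{F3}
\ee
The areal radius is
\be
R_a=\sqrt{A/\pi}=3\sqrt3\,\m f,\qquad f(\chi,\theta_o)=\sqrt{1-F}.
\ee
The expansion of $1-\sqrt{1-F}$ in $F$ has positive coefficients. Hence every derivative of $f$ with respect to $\chi^2$ is negative on $[0,1)$. In particular, the shadow shrinks with spin, and it does so at an increasing rate.

The projected diameters retain only the even powers of $\xi$:
\be
\frac{d(\varphi)}{6\sqrt3\,\m}=1-\sum_{j+k\ge1}v_{2j,k}\left(\frac{4\sigma^2}{27}\right)^j\left(\frac\beta9\right)^k\cos^{2j}\varphi .\label{width}
\ee
The axial ratio is $D_x=d(\pi/2)/d(0)$. Both $d(\pi/2)-d(0)$ and $1/d(0)$ have nonnegative coefficients, so $D_x$ does too. It is strictly increasing in $\chi$ off the axis. Since $v_{20}=3/8$, it obeys
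\be
D_x\ge1+\frac{\chi^2\sin^2\theta_o}{18}.\label{Dlow}
\ee

The signs also constrain the full shape. We have $4^j\cos^{2j}\varphi=\binom{2j}j+2\sum_{n=1}^j\binom{2j}{j-n}\cos2n\varphi$, and these binomial coefficients decrease with $n$. For $\sigma>0$, Eq.~(\ref{width}) therefore gives
\be
d(\varphi)=d_0-\sum_{n\ge1}d_n\cos2n\varphi,\qquad d_1>d_2>d_3>\cdots>0 .\label{harm}
\ee

\subsection{Error bounds and the extremal shadow}

Let $F_n$ be the sum of the terms with $j+k\le n$. Every omitted term is nonnegative and contains at least the power $\chi^{2n+2}$. Hence
\be
F_n(\chi,\theta_o)\le F(\chi,\theta_o)\le F_n(\chi,\theta_o)+\chi^{2n+2}\left[F(1,\theta_o)-F_n(1,\theta_o)\right].\label{bracket}
\ee
To make this explicit, we need an upper bound on $F(1,\theta_o)$.

Set $a=\m=1$ and $(x,Y)=\varrho(\cos\psi,\sin\psi)$. Consider the region $O$ defined by $\varrho^2/4-\varrho-\sigma x\le\beta$, which is bounded by the Cartesian oval of \cite{gl}. In polar form it is
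\be
\varrho\le2\left(z+\sqrt{z^2+\beta}\right),\qquad z=1+\sigma\cos\psi .
\ee
For $\sigma=0$, the edge has $r=1+\sqrt2$ and $g=2r$, so $O$ is the shadow itself.

For $\sigma>0$, we check that $O$ lies inside the shadow. When $\sin\varphi\neq0$, the vector $(\sqrt P/r)(\cos\varphi,\sin\varphi)+(\sigma,0)$ has squared length $P/r^2+N/r+\sigma^2=(r-1)^2$. The Cauchy--Schwarz inequality and $r\varrho\le r^2+\varrho^2/4$ then give, on $O$,
\be
\frac{\sqrt P}{r}(x\cos\varphi+Y\sin\varphi)\le(r-1)\varrho-\sigma x\le r^2+\beta .
\ee
By (\ref{h}), this says $(X-\sigma)\cos\varphi+Y\sin\varphi\le g$. It extends to $\varphi=0,\pi$ by continuity, which proves the inclusion.

The area of $O$ is $4\pi\langle2z^2+\beta+2z\sqrt{z^2+\beta}\rangle$, and $\langle2z^2+\beta\rangle=3$. The triangle inequality for the vector $(z^2,\sqrt\beta\,z)$ gives
\be
\left\langle z\sqrt{z^2+\beta}\right\rangle\ge\sqrt{\langle z^2\rangle^2+\beta\langle z\rangle^2}=\sqrt{2+\sigma^4/4}.
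\ee
Consequently,
\be
F(1,\theta_o)\le1-\frac4{27}\left(3+\sqrt{8+\sin^4\theta_o}\right),\label{ext}
\ee
with equality on the axis. Inserting (\ref{ext}) in (\ref{bracket}) gives explicit two-sided bounds, whose gap tends to zero as $n\to\infty$ for every $\chi<1$. It also establishes the range of $f$ that is familiar from numerical work:
\be
f_*\le f\le1,\qquad f_*=\frac{2+2\sqrt2}{3\sqrt3}\approx0.92923 .\label{range}
\ee
Every value in this range occurs on the axis. For an extremal BH seen edge-on, $A=(16\pi+15\sqrt3)\m^2$ \cite{chr}, so that $f(1,90^\circ)\approx0.94810$.

Finally, $O$ meets the line $Y=0$ in a segment of length $4+2\sqrt{2+2\sigma}+2\sqrt{2-2\sigma}\ge8$. By (\ref{width}), all diameters decrease with spin and are at most $6\sqrt3\,\m$. For every spin and inclination, we thus have
\be
1\le D_x\le\frac{6\sqrt3}{8}<1.30 .\label{Dup}
\ee

\section{Testing LQKBHs using EHT results}

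A shadow size constrains a model only when it is compared with an independently measured mass. In the first two subsections, we follow \cite{jha} in identifying that mass with $M$. In the third, we identify it with $\m$. The EHT inputs are those used in \cite{jha}.

\subsection{Bounds from the angular diameter and axial ratio}

For a source at distance $D$, the angular diameter is $\theta_d=2R_a/D$. Equations~(\ref{mass}) and (\ref{F}) give
\be
q\equiv\frac{\theta_dD}{6\sqrt3M}=\frac18\left[7+\left(\frac\alpha M-1\right)^2\right]f(\chi,\theta_o).
\ee
An LQKBH therefore agrees with a measurement $q_-\le q\le q_+$ if and only if
\be
\frac{8q_-}{f(\chi,\theta_o)}-7\le\left(\frac\alpha M-1\right)^2\le\frac{8q_+}{f(\chi,\theta_o)}-7 .\label{region}
\ee
Together with $a=\chi\m$, this is the exact allowed region. Both limits increase with $\chi$. At a given inclination, the largest allowed $\alpha$ is thus reached by the extremal BH:
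\be
\alpha_u(\theta_o)=M\left[1+\sqrt{\frac{8q_+}{f(1,\theta_o)}-7}\,\right].\label{au}
\ee
By (\ref{range}), a value of $\alpha$ is allowed for some spin and inclination if and only if
\be
8q_--7\le\left(\frac\alpha M-1\right)^2\le\frac{8q_+}{f_*}-7 .\label{marg}
\ee

For $M87^*$, we take $M=6.5\times10^9M_\odot$, $D=16.8$\,Mpc and $\theta_d=42\pm3\,\mu$as. Then $6\sqrt3M/D=39.69\,\mu$as. The upper bounds are listed in Table~\ref{tab}. At $1\sigma$, the lower inequality in (\ref{marg}) also excludes $|\alpha/M-1|<0.928$ for all spins.

The observed bound $D_x\lesssim1.33$ excludes nothing, by (\ref{Dup}). A sharper measurement would be informative. At a known inclination off the axis, $D_x$ fixes $\chi$ uniquely, and $\theta_d$ then fixes $\m/D$. At any inclination, Eq.~(\ref{Dlow}) gives $\chi\sin\theta_o\le\sqrt{18(D_x-1)}$.

\subsection{Bounds from the deviation from the Schwarzschild radius}

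The deviation parameter is $\delta=q-1$, so Eqs.~(\ref{region})--(\ref{marg}) apply unchanged. The data are $\delta=-0.01\pm0.17$ for $M87^*$. For $SgrA^*$, they are $\delta=-0.04^{+0.09}_{-0.10}$ (Keck) and $\delta=-0.08\pm0.09$ (VLTI). In all three cases $q_-<7/8$, so the lower inequality in (\ref{marg}) holds automatically.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Data & Level & $q_+$ & $a=0$ & any spin, $\theta_o=90^\circ$ & any spin and $\theta_o$\\
\hline
$M87^*$, $\theta_d$ & $1\sigma$ & 1.134 & 2.439 & 2.602 & 2.662\\
 & $2\sigma$ & 1.209 & 2.636 & 2.790 & 2.847\\
\hline
$M87^*$, $\delta$ & $1\sigma$ & 1.16 & 2.510 & 2.670 & 2.728\\
 & $2\sigma$ & 1.33 & 2.908 & 3.055 & 3.110\\
\hline
$SgrA^*$, Keck & $1\sigma$ & 1.05 & 2.183 & 2.364 & 2.428\\
 & $2\sigma$ & 1.14 & 2.456 & 2.618 & 2.678\\
\hline
$SgrA^*$, VLTI & $1\sigma$ & 1.01 & 2.039 & 2.234 & 2.302\\
 & $2\sigma$ & 1.10 & 2.342 & 2.511 & 2.572\\
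\hline
\end{tabular}
\caption{Largest allowed $\alpha/M$ when the measured mass is the bare mass. The last three columns are $1+\sqrt{8q_+/f-7}$ with $f=1$, $f(1,90^\circ)$ and $f_*$. The spin ranges over $0\le a\le\m$.}\label{tab}
\end{table}

Other inclinations follow from (\ref{bracket}). For instance, Eqs.~(\ref{F3}) and (\ref{ext}) give $0.9293<f(1,17^\circ)<0.9337$. The $1\sigma$ limit from $\delta$ for $M87^*$ at $17^\circ$ thus lies between $2.71M$ and $2.73M$.

The column $a=0$ reproduces the corresponding upper bounds of \cite{jha} to all digits shown. Those numbers are therefore the values at which the nonrotating BH becomes too large. They do not exclude rotating BHs with larger $\alpha$, even under the restriction $a\le M$.

As an example, take $\alpha=2.1M$ and $a=0.9M$, so that $\m=1.02625M$. Equation~(\ref{F3}) gives $F\ge\chi^2/18$, and (\ref{range}) gives $f\ge f_*$. Hence $-0.047<\delta<0.005$ at every inclination. This BH satisfies the VLTI $1\sigma$ bound, although $\alpha$ exceeds $2.039M$. The exclusion limits are those in the last column of Table~\ref{tab}. With a mass of $4.3\times10^6M_\odot$, the strongest corresponds to $\alpha_0\lesssim9\times10^{44}$.

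\subsection{Bounds when the measured mass is the ADM mass}

Stars orbiting in the metric (\ref{metric}) respond to $\m$, so their orbits measure $\m$ and not $M$ \cite{lobos}. The predicted deviation is then $\delta=f-1$. It does not depend on $\alpha$, and by (\ref{range}) it lies in $[-0.0708,0]$. This interval is contained in all three $1\sigma$ intervals above.

The parameter $\alpha$ is nevertheless bounded. Suppose that a collection of objects are LQKBHs with a common $\alpha$, and that their metrics have been measured exactly. Equation~(\ref{floor}) requires
\be
0\le\alpha\le\kappa\,\min_i\m_i .\label{opt}
\ee
Conversely, for any $\alpha$ in this interval, Eq.~(\ref{inverse}) supplies bare masses that reproduce every one of these metrics. \emph{The interval (\ref{opt}) is therefore exactly the set of allowed values.} No shadow, orbital frequency or other quantity determined by these metrics can reduce it.

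Minimum-mass configurations of other GUP metrics have been compared with $SgrA^*$ in \cite{ghifari}. In the present model, Eq.~(\ref{opt}) shows that the best source is the lightest BH. With $M_\odot/M_{pl}=9.14\times10^{37}$, it reads $\alpha_0\le2.0\times10^{38}\,\m/M_\odot$. For $SgrA^*$, this is $8.6\times10^{44}$. The BH in GRO J1655$-$40 has the dynamical mass $(6.3\pm0.5)M_\odot$ at $95\%$ confidence \cite{gro}. Taking the upper end, we obtain
\be
\alpha_0<1.4\times10^{39}.\label{final}
\ee
This is smaller than the bound of \cite{jha} by a factor above $5\times10^5$. If the primary of GW230529, of mass $2.5$--$4.5\,M_\odot$ \cite{gw}, is a BH, the bound becomes $\alpha_0<9.0\times10^{38}$.

Shadows can still test the family as a whole. A deviation outside $[-0.0708,0]$, or a violation of the ordering (\ref{harm}), would rule out every LQKBH, whatever its mass, spin, inclination and GUP parameter.

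\section{Concluding remark}

We have obtained the area and the projected diameters of the LQKBH shadow, and hence of the Kerr shadow, for every spin and inclination. The positivity of the equation (\ref{fix}) fixes the sign of every coefficient. This in turn gives convergence at extremal spin, two-sided error bounds, and an ordering of all the harmonics of the diameter.

These results determine the EHT constraints exactly. If the measured mass is taken to be the bare mass, the allowed region is (\ref{region}), and the exclusion limits are weaker than the published ones. If it is the ADM mass, the optimal constraint is (\ref{opt}). Stellar-mass BHs then improve the published EHT bound on $\alpha_0$ by more than five orders of magnitude.

Two limitations should be kept in mind. First, our formulas describe the shadow edge, and its relation to the observed emission ring is taken from the EHT analyses. Second, Eq.~(\ref{final}) is a statement about the mass-modified metric. Laboratory bounds, which assume modified particle dynamics, are much stronger \cite{review}. For the quadratic GUP, fits to quasiperiodic oscillations have given $10^{77}$ for the analogue of $\alpha_0^2$ \cite{jusufi}, which is of a similar order to our bound. In the LQKBH, such a fit cannot improve on (\ref{opt}) without independent knowledge of the bare mass. Further progress from BH observations requires a lighter BH, or a GUP metric that differs from Kerr at fixed mass and angular momentum.

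\end{document}
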